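# A short proof of existence of steady axially symmetric Navier–Stokes flows with arbitrary fluxes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Korobkov–Pileckas–Russo existence theorem for the steady Navier–Stokes equations in bounded axially symmetric Lipschitz domains with $H^{1/2}$ boundary data. Only the total flux is required to vanish. The proof tests the equations with the velocity multiplied by one of its first integrals. It uses no Morse–Sard theorem, topology of level sets, maximum principle, pressure estimate or regularity theory.

## 1. Introduction

Let $\Omega\subset\mathbb R^3$ be a bounded Lipschitz domain, invariant under rotations about the $x_3$-axis, with boundary components $\Gamma_0,\dots,\Gamma_N$. For $\nu>0$ consider

$$-\nu\Delta u+(u\cdot\nabla)u+\nabla p=0,\quad \operatorname{div}u=0\ \text{ in }\Omega,\qquad u=a\ \text{ on }\partial\Omega. \tag{1}$$

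Let $\mathcal H$ be the space of divergence-free fields in $H^1_0(\Omega)$, with norm $\|\nabla\cdot\|_2$. A *weak solution* is a divergence-free $u\in H^1(\Omega)$ with trace $a$ such that

$$\nu\int_\Omega\nabla u:\nabla\phi+\int_\Omega(u\cdot\nabla)u\cdot\phi=0\qquad\text{for all }\phi\in\mathcal H.$$

In cylindrical coordinates $(r,\theta,z)$, a field is *axisymmetric* if its cylindrical components do not depend on $\theta$. It has *no swirl* if its $\theta$-component vanishes. Write $F_j=\int_{\Gamma_j}a\cdot n\,dS$, where $n$ is the outward normal.

**Theorem.** *Let $a\in H^{1/2}(\partial\Omega)$ be axisymmetric, with $\sum_jF_j=0$. Then (1) has an axisymmetric weak solution. If $a$ has no swirl, then every axisymmetric weak solution has no swirl.*

### Known results

Leray [13] proved existence when every $F_j$ vanishes. Korobkov, Pileckas and Russo [10] proved existence of an axisymmetric solution, without swirl if $a$ has none, under either of two additional hypotheses:

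- exactly one boundary component misses the axis, and its flux is nonnegative;
- the fluxes through all components that miss the axis are small.

In [11] they removed these hypotheses for $C^2$ domains and $H^{3/2}$ data. Zhang [18] recently removed them for Lipschitz domains and $H^{1/2}$ data, also allowing forces in $\mathcal H'$.

All these proofs study the streamlines of a limiting Euler flow. They rely on the Sobolev Morse–Sard theorem [3] and on a Bernoulli law on connected subsets of level sets of the stream function. Zhang's proof also uses nontangential maximal estimates for the Stokes system. As described in [18, §1.2], the helical case has been treated without this Bernoulli law [9], and the monograph [12] simplifies the planar proof but keeps the streamline analysis in the axisymmetric case.

### What is new

The Theorem contains the main theorem of [10]. Its existence assertions are known from [18]; the contribution here is the proof.

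If $v\in\mathcal H$ and $v\cdot\nabla\chi=0$, then $\chi v$ is an admissible test field, and testing with it cancels the cubic term exactly. The Proposition in Section 3 produces enough such *first integrals* $\chi$ along a weakly convergent sequence, by an explicit formula. This replaces the whole streamline analysis. The argument has no case distinctions, and treats components that meet the axis in the same way as those that do not.

Several ideas come from earlier work.

- The argument by contradiction is Leray's [13]. The role of the constant boundary pressures of the limit goes back to [1, 8].
- Testing with $\chi v$ is a weak form of the Prandtl–Batchelor integration along closed streamlines [2]. See [7] for a recent treatment of smooth limits with zero fluxes.
- Step 1 of the Proposition is the DiPerna–Lions commutator argument [4].
- Step 2 of the Proposition is in the spirit of Zapolsky's theorem [17] that almost Poisson-commuting functions on a surface are close to commuting ones. Here only one of the two functions may be changed.
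- The final estimate adapts the idea in [11] of examining the head pressure just below its largest boundary value.

## 2. Tools and notation

Besides basic Sobolev space calculus, we use four classical facts.

**(A) Extension** [5, Ch. III]. On a bounded Lipschitz domain, every $a\in H^{1/2}(\partial\Omega)$ with zero total flux is the trace of a divergence-free field in $H^1(\Omega)$.

**(B) Leray–Schauder theorem** [6, Thm. 11.3]. A continuous compact map $S$ of a Banach space into itself has a fixed point if the solutions of $w=\lambda Sw$, $0\le\lambda\le1$, form a bounded set.

**(C) Hardy's inequality** [16]. On a bounded Lipschitz domain, $v/\operatorname{dist}(\cdot,\partial\Omega)\in L^2(\Omega)$ for every $v\in H^1_0(\Omega)$.

**(D) Area inequality** ([15]; see also [14, §1]). If $U\subset\mathbb R^2$ is open and $Z\in W^{1,p}_{\rm loc}(U;\mathbb R^2)$ is continuous, with $p>2$, then $|Z(U)|\le\int_U|\det DZ|$.

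**Three identities.** Put $R=re_\theta=(-x_2,x_1,0)$. An axisymmetric field $X$ satisfies $(R\cdot\nabla)X=(X\cdot\nabla)R$. Since $\operatorname{div}R=0$, it follows that, in distributions,

$$\operatorname{curl}(X\times R)=-(\operatorname{div}X)\,R. \tag{2}$$

If also $X\in H^1$ and $\gamma=X\cdot R=rX_\theta$, then almost everywhere

$$(X\times\operatorname{curl}X)\cdot R=-X\cdot\nabla\gamma,\qquad \nabla X:\nabla(\gamma R)=|\nabla\gamma|^2. \tag{3}$$

The first identity holds because $r(\operatorname{curl}X)_r=-\partial_z\gamma$ and $r(\operatorname{curl}X)_z=\partial_r\gamma$. In the second, both sides equal $\nabla X_\theta\cdot\nabla(r^2X_\theta)+X_\theta^2$.

**Potentials.** Fix an open ball $Q\supset\overline\Omega$ centred at the origin. Suppose $Y\in L^p(\mathbb R^3)$ is curl-free in $\mathbb R^3$ and vanishes outside $\Omega$. Then $Y$ is the gradient of a unique function vanishing outside $Q$, which we call its *potential*. The potential is axisymmetric if $Y$ is.

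An $L^p$ limit of such fields is again such a field, and the potentials converge in $W^{1,p}$ by Poincaré's inequality. For $p=4$ they are continuous and converge uniformly.

**Stream functions.** Let $V$ be the space of axisymmetric fields in $\mathcal H$, extended by zero to $\mathbb R^3$. For $v\in V$, the field $v\times R$ is curl-free by (2). Its potential $\psi\in H^2(\mathbb R^3)$ is the *stream function* of $v$:

$$\nabla\psi=v\times R,\qquad\text{that is,}\qquad \partial_r\psi=-rv_z,\quad\partial_z\psi=rv_r.$$

**First integrals.** For $v\in V$ put

$$\mathcal I(v)=\{\chi\in W^{1,4}(Q):\ \chi\text{ is axisymmetric and }v\cdot\nabla\chi=0\}.$$

This space contains $\psi$ and the constants, and it contains $h(\chi)$ whenever $\chi\in\mathcal I(v)$ and $h$ is smooth. Since $W^{1,4}\subset L^\infty$ and $H^1\subset L^4$,

$$\chi\in\mathcal I(v)\quad\Longrightarrow\quad\chi v\in V,\qquad\|\chi v\|_V\le C\|\chi\|_{W^{1,4}}\|v\|_V. \tag{4}$$

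Finally, let $\Omega^*=\Omega\cap\{r>0\}$. Unmarked integrals are over $\Omega$.

## 3. Constructing first integrals

Let $v_k\rightharpoonup v$ in $V$, with stream functions $\psi_k$ and $\psi$. By Rellich's theorem $v_k\to v$ in $L^4$. Hence $\psi_k\to\psi$ in $W^{1,4}$ and uniformly. Define

$$\mathcal X=\{\Psi\in W^{1,4}(Q):\ \operatorname{dist}_{W^{1,4}}(\Psi,\mathcal I(v_k))\to0\text{ as }k\to\infty\}.$$

This set is closed in $W^{1,4}(Q)$, because distance functions are 1-Lipschitz.

**Proposition.** *Let $q\in L^2_{\rm loc}(\Omega^*)$ be axisymmetric, with $\operatorname{div}(qv)=0$ in $\Omega^*$. Let $T\in C^1(\mathbb R)$, with $T$ and $T'$ bounded. Then $T(q)\nabla\psi$, extended by zero, has a potential, and this potential belongs to $\mathcal X$.*

**Proof.** *Step 1: approximate first integrals.* We construct axisymmetric Lipschitz functions $f_n$, compactly supported in $\Omega^*$, such that

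$$|f_n|\le\sup|T|,\qquad f_n\to T(q)\ \text{ a.e. in }\Omega,\qquad\|v\cdot\nabla f_n\|_1\to0. \tag{5}$$

Let $\rho$ be a radial mollifier supported in the unit ball, and put $q_\varepsilon=q*\rho_\varepsilon$. On each compact subset of $\Omega^*$ we have $\operatorname{div}((qv)*\rho_\varepsilon)=0$ for small $\varepsilon$, and therefore

$$v(x)\cdot\nabla q_\varepsilon(x)=\int_{|y|<1}q(x-\varepsilon y)\,\frac{v(x)-v(x-\varepsilon y)}{\varepsilon}\cdot\nabla\rho(y)\,dy.$$

As functions of $x$, the first two factors converge in $L^2_{\rm loc}(\Omega^*)$ to $q$ and $(y\cdot\nabla)v$, uniformly in $y$. Since $\int_{\mathbb R^3}y_j\partial_i\rho\,dy=-\delta_{ij}$, we obtain

$$v\cdot\nabla q_\varepsilon\to-q\operatorname{div}v=0\qquad\text{in }L^1_{\rm loc}(\Omega^*).$$

Let $d=\operatorname{dist}(\cdot,\mathbb R^3\setminus\Omega^*)$, so that $d=\min\{r,\operatorname{dist}(\cdot,\partial\Omega)\}$ in $\Omega$. We have $|v|/d\in L^1(\Omega)$, by (C) and because $v\in L^6$ and $1/r\in L^{6/5}(\Omega)$. The cutoffs $\eta_n=\min\{1,(nd-1)_+\}$ therefore satisfy

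$$\|v\cdot\nabla\eta_n\|_1\le2\int_{\{0<d<2/n\}}\frac{|v|}{d}\to0.$$

Thus $f_n=\eta_nT(q_{\varepsilon_n})$ satisfies (5) if $\varepsilon_n\to0$ fast enough.

*Step 2: correction to exact first integrals.* Fix $n$. Write $f=f_n$ and $\delta_n=\|v\cdot\nabla f\|_1+1/n$. Consider the compact set

$$E=\{(f(x),\psi(x)):x\in\mathbb R^3\}\subset\mathbb R^2.$$

On the half-plane $r>0$, the map $(r,z)\mapsto(f,\psi)$ is continuous, lies in $W^{1,4}_{\rm loc}$, and has Jacobian $r\,v\cdot\nabla f$. The axis is mapped into a line, since $f=0$ there. By (D),

$$|E|\le\frac1{2\pi}\|v\cdot\nabla f\|_1<\delta_n.$$

Choose $\beta\in C_c^\infty(\mathbb R^2;[0,1])$ equal to $1$ on a neighbourhood of $E$, with $\int_{\mathbb R^2}\beta<\delta_n$. Set

$$G(s,t)=\int_0^s\bigl(1-\beta(\sigma,t)\bigr)\,d\sigma,\qquad\tilde f_n=G(f,\psi),\qquad b_k=G(f,\psi_k).$$

Then $\partial_sG=0$ near $E$. Since $\psi_k\to\psi$ uniformly, for all large $k$ the chain rule gives

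$$\nabla b_k=\partial_tG(f,\psi_k)\,\nabla\psi_k.$$

Hence $b_k\in\mathcal I(v_k)$, and $b_kv_k\in V$ by (4). The stream function of $b_kv_k$ has gradient $b_k\nabla\psi_k$, so it also belongs to $\mathcal I(v_k)$. As $k\to\infty$ we have $b_k\nabla\psi_k\to\tilde f_n\nabla\psi$ in $L^4$. Therefore $\tilde f_n\nabla\psi$ has a potential in $\mathcal X$.

*Step 3: the correction is small.* Let $K(t)=\int_{-\infty}^t\int_{\mathbb R}\beta(\sigma,\tau)\,d\sigma\,d\tau$. Then $0\le K\le\delta_n$ and $|f_n-\tilde f_n|\le K'(\psi)$. Since $\psi\in H^2(\mathbb R^3)$ has compact support,

$$\int|f_n-\tilde f_n|\,|\nabla\psi|^2\le\int_{\mathbb R^3}K'(\psi)|\nabla\psi|^2=-\int_{\mathbb R^3}K(\psi)\Delta\psi\le\delta_n\|\Delta\psi\|_1\to0.$$

Together with (5), this gives $\tilde f_n\nabla\psi\to T(q)\nabla\psi$ almost everywhere along a subsequence. The convergence also holds in $L^4$, because $|\tilde f_n|\le|f_n|\le\sup|T|$. Since $\mathcal X$ is closed, the Proposition follows. ∎

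## 4. Proof of the Theorem

### Step 1. Leray's argument

Take an extension of $a$ from (A) and average it over rotations. This gives an axisymmetric divergence-free $A\in H^1(\Omega)$ with trace $a$. For divergence-free $u\in H^1(\Omega)$ and $\phi\in\mathcal H$,

$$\int(u\times\operatorname{curl}u)\cdot\phi=-\int(u\cdot\nabla)u\cdot\phi=\int(u\otimes u):\nabla\phi.$$

Define $S:V\to V$ by

$$\nu\int\nabla(Sw):\nabla\phi=\int(u\times\operatorname{curl}u)\cdot\phi-\nu\int\nabla A:\nabla\phi\qquad(\phi\in V),\quad\text{where }u=A+w.$$

The map $S$ is continuous and compact, since $H^1(\Omega)$ embeds compactly in $L^4(\Omega)$. If $Sw=w$, then $A+w$ is a weak solution. Indeed, for axisymmetric $u$ the weak equation is unchanged when $\phi\in\mathcal H$ is replaced by its rotational average, which lies in $V$.

Suppose that $S$ has no fixed point. By (B) there are $\lambda_k\in[0,1]$, $J_k\to\infty$ and $v_k\in V$ with $\|\nabla v_k\|_2=1$ such that $J_kv_k=\lambda_kS(J_kv_k)$. With $u_k=A+J_kv_k$, this gives

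$$\nu\int\nabla v_k:\nabla\phi=\frac{\lambda_k}{J_k}\int(u_k\times\operatorname{curl}u_k)\cdot\phi+O\bigl(J_k^{-1}\|\phi\|_V\bigr)\qquad(\phi\in V). \tag{6}$$

Pass to a subsequence along which $\lambda_k\to\lambda$ and $v_k\rightharpoonup v$ in $V$, and adopt the notation of Section 3. Put

$$\omega_k=\operatorname{curl}v_k,\qquad B_k=v_k\times\omega_k,\qquad\omega=\operatorname{curl}v,\qquad B=v\times\omega.$$

Then $\|\omega_k\|_2=1$, and $B_k$ is bounded in $L^{3/2}$. Since $v_k\to v$ in $L^4$ and $\omega_k\rightharpoonup\omega$ in $L^2$, we have $B_k\rightharpoonup B$ in $L^{3/2}$.

### Step 2. Testing with first integrals

Let $\chi_k\in\mathcal I(v_k)$ be bounded in $W^{1,4}$. By (4) we may take $\phi=\chi_kv_k$ in (6). On the left,

$$\int\nabla v_k:\nabla\phi=\int\omega_k\cdot\operatorname{curl}\phi=\int\bigl(\chi_k|\omega_k|^2+\nabla\chi_k\cdot B_k\bigr).$$

On the right, the cubic term cancels pointwise:

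$$(u_k\times\operatorname{curl}u_k)\cdot v_k=(A\times\operatorname{curl}u_k)\cdot v_k=-J_k\,A\cdot B_k+(A\times\operatorname{curl}A)\cdot v_k.$$

The last term is bounded in $L^1$. Therefore

$$\nu\int\chi_k|\omega_k|^2+\int(\nu\nabla\chi_k+\lambda_k\chi_kA)\cdot B_k\to0. \tag{7}$$

Taking $\chi_k=1$ gives

$$\lambda\int A\cdot B=-\nu. \tag{8}$$

In particular, $\lambda>0$.

Next let $\Psi\in\mathcal X$, and let $h\ge0$ be smooth. Choose $\Psi_k\in\mathcal I(v_k)$ converging to $\Psi$ in $W^{1,4}$, and take $\chi_k=h(\Psi_k)$. The first term of (7) is nonnegative, and the factor multiplying $B_k$ converges strongly in $L^3$. Hence

$$\nu\int h'(\Psi)\,\nabla\Psi\cdot B\le-\lambda\int h(\Psi)\,A\cdot B\qquad(\Psi\in\mathcal X). \tag{9}$$

### Step 3. The limit is an Euler flow without swirl

Divide (6) by $J_k$ and let $k\to\infty$. Since $\lambda>0$, we get $\int B\cdot\phi=0$ for all $\phi\in V$. By averaging, the same holds for all $\phi\in\mathcal H$. In particular, $\operatorname{curl}B=0$ in $\Omega$.

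Put $\gamma_k=v_k\cdot R$, $\gamma=v\cdot R$ and $\alpha=A\cdot R$. For every axisymmetric scalar $\zeta\in H^1_0(\Omega)$ we have $\zeta R\in V$. Testing with these fields shows that $B\cdot R=0$, which by (3) means $v\cdot\nabla\gamma=0$.

Now take $\phi=\gamma_kR$ in (6). Use (3), the identity $\int\gamma_k\,u_k\cdot\nabla\gamma_k=0$, and an integration by parts:

$$\nu\int|\nabla\gamma_k|^2=-\frac{\lambda_k}{J_k}\int\gamma_k\,u_k\cdot\nabla(\alpha+J_k\gamma_k)+o(1)=\lambda_k\int\alpha\,\frac{u_k}{J_k}\cdot\nabla\gamma_k+o(1).$$

Since $\alpha u_k/J_k\to\alpha v$ in $L^2$, the right side tends to $\lambda\int\alpha\,v\cdot\nabla\gamma=0$. Thus $\gamma=0$, so $v$ has no swirl.

Consequently $\omega=qR$, where $q=\omega_\theta/r\in L^2_{\rm loc}(\Omega^*)$, and

$$B=(qv)\times R=q\nabla\psi.$$

By (2), the equation $\operatorname{curl}B=0$ gives $\operatorname{div}(qv)=0$ in $\Omega^*$.

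### Step 4. An inequality for the head pressure

Apply the Proposition with $T_m(s)=m\tanh(s/m)$. It gives potentials $\Phi_m\in\mathcal X$ with $\nabla\Phi_m=T_m(q)\nabla\psi$. Almost everywhere,

$$|\nabla\Phi_m|\le|B|,\qquad\nabla\Phi_m\cdot B\ge0,\qquad\nabla\Phi_m\to B.$$

Hence $\nabla\Phi_m\to B$ in $L^{3/2}(\mathbb R^3)$. So $B$ has a potential $\Phi\in W^{1,3/2}(\mathbb R^3)$, and $\Phi_m\to\Phi$ almost everywhere along a subsequence. (The function $\Phi$ is the total head pressure of $v$.)

Let $h\ge0$ be smooth, bounded and nondecreasing, and put $\Psi=\Phi_m$ in (9). Fatou's lemma on the left and dominated convergence on the right give

$$\nu\int h'(\Phi)|\nabla\Phi|^2\le-\lambda\int h(\Phi)\,A\cdot\nabla\Phi. \tag{10}$$

### Step 5. The contradiction

Outside $\Omega$ we have $\nabla\Phi=B=0$. Near each boundary point, the exterior of $\Omega$ is one side of a Lipschitz graph, and $\Phi$ is constant on that side. The traces of $\Phi$ from the two sides agree. It follows that the trace of $\Phi$ on $\Gamma_j$ is a constant $p_j$, and that $\Phi=p_j$ on a nonempty open subset of $Q$.

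For $g\in C^1(\mathbb R)$ with bounded derivative, the divergence theorem applied to $g(\Phi)A\in W^{1,1}(\Omega)$ gives

$$\int g'(\Phi)\,A\cdot\nabla\Phi=\sum_jg(p_j)F_j. \tag{11}$$

With $g(t)=t$, equation (8) becomes $\lambda\sum_jp_jF_j=-\nu$. Since $\sum_jF_j=0$, the numbers $p_j$ are not all equal.

Let $p^*=\max_jp_j$. For $\varepsilon>0$ choose a smooth function $h_\varepsilon$ with

$$h_\varepsilon=0\ \text{ on }(-\infty,p^*-\varepsilon],\qquad h_\varepsilon=1\ \text{ on }[p^*,\infty),\qquad0\le h_\varepsilon'\le2/\varepsilon.$$

Its primitive $g_\varepsilon(t)=\int_{-\infty}^th_\varepsilon$ satisfies $0\le g_\varepsilon(p_j)\le\varepsilon$ for every $j$. By (10) and (11),

$$\int_Q|\nabla(h_\varepsilon(\Phi))|^2\le\frac2\varepsilon\int h_\varepsilon'(\Phi)|\nabla\Phi|^2\le-\frac{2\lambda}{\nu\varepsilon}\sum_jg_\varepsilon(p_j)F_j\le\frac2\nu\sum_j|F_j|.$$

Thus $h_\varepsilon(\Phi)$ stays bounded in $H^1(Q)$ as $\varepsilon\to0$. Its pointwise limit, the indicator function of $\{\Phi\ge p^*\}$, therefore belongs to $H^1(Q)$.

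A Sobolev function taking only two values has zero gradient, so this indicator is constant on $Q$. But it equals $1$ on the open set where $\Phi=p^*$, and $0$ on the open set where $\Phi=\min_jp_j$. This contradiction shows that $S$ has a fixed point, and existence is proved.

### Step 6. Data without swirl

Suppose that $a\cdot R=0$, and let $u$ be any axisymmetric weak solution. Then $\zeta=u\cdot R\in H^1_0(\Omega)$. Testing the weak equation with $\zeta R\in V$ and using (3), we obtain

$$\nu\int|\nabla\zeta|^2=-\int\zeta\,u\cdot\nabla\zeta=0.$$

Hence $\zeta=0$, and $u$ has no swirl. ∎

**Remark.** The existence proof also allows a rotation-invariant force $\ell\in\mathcal H'$. Add $\langle\ell,\phi\rangle$ to the right side of the definition of $S$. This contributes only to the error term in (6), so Steps 1–5 are unchanged. We thus recover the existence of axisymmetric solutions with the forces allowed in [18].
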